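\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hq}{{\mathbb H}}
\newcommand{\W}{{\cal W}}
\newcommand{\M}{{\cal M}}
\newcommand{\loc}{{\rm loc}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\kasten}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf An elementary proof of the reflection principle\\[2mm]
for weak Willmore surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kuwert and Lamm showed that a $W^{2,2}$ conformal immersion which is Willmore
critical among surfaces meeting a plane at a right angle extends by reflection
to a smooth Willmore immersion. We give a short proof which includes the
interior regularity theory. The critical step is done with one quaternionic
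identity and a Neumann series. Boundaries on a line are covered as well.
\end{abstract}

\section{Introduction}

An immersion $f:U\to\R^3$ of a planar domain has an induced metric $g$, a unit
normal $\nu=f_x\times f_y/|f_x\times f_y|$, a second fundamental form
$h_{ij}=\langle\partial^2_{ij}f,\nu\rangle$ and a mean curvature
$H=g^{ij}h_{ij}$. Smooth critical points of the Willmore energy
\[
\W(f,U)=\frac14\int_U H^2\,d\mu_g
\]
solve $\Delta_gH+|h^\circ|^2H=0$, where $h^\circ$ is the tracefree part of $h$.
If the boundary may slide on a plane which the surface has to meet
orthogonally, then the conormal derivative of $H$ vanishes there \cite{AK}.
This suggests continuing the surface by its mirror image. For surfaces of class
$C^{4,\alpha}$ up to the boundary the resulting reflection principle goes back
to Nitsche, as reported in \cite{KL19}. Kuwert and Lamm \cite{KL19} proved it
in the energy class, and their theorem is our subject.

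We keep their notation. The set $W^{2,2}_{\rm imm}(U,\R^3)$ consists of the
maps $f\in W^{2,2}\cap W^{1,\infty}(U,\R^3)$ for which $\det g$ has a positive
essential lower bound. For these $\nu\in W^{1,2}\cap L^\infty$ and $H\in L^2$.
The subset $W^{2,2}_{\rm conf}(U,\R^3)$ is given by
$g_{ij}=e^{2u}\delta_{ij}$, where $u$ is then bounded. The rectangle
$Q=(-\pi,\pi)\times(-1,1)$ is divided by $I=Q\cap\{y=0\}$ into the halves
$Q_\pm=Q\cap\{\pm y>0\}$. Finally, $\M$ is the set of all
$f\in W^{2,2}_{\rm imm}(Q_+,\R^3)$ with
\begin{equation}\label{constraints}
\langle f,e_3\rangle=0\quad\mbox{and}\quad\langle\nu,e_3\rangle=0
\quad\mbox{almost everywhere on }I.
\end{equation}

\noindent{\bf Theorem} (Kuwert, Lamm). {\em Suppose that $f\in\M$ is conformal,
and Willmore critical for variations in $\M$ with compact support in
$Q_+\cup I$. Define $f(x,y)=Rf(x,-y)$ on $Q_-$, where
$R={\rm diag}(1,1,-1)$. Then $f:Q\to\R^3$ is a smooth Willmore immersion.}
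\medskip

The hypothesis can be read in two ways. One may ask that the energy is
stationary along curves in $\M$. Alternatively one may ask, as in \cite{KL19},
that the first variation vanishes on the fields
$\phi\in W^{2,2}\cap W^{1,\infty}(Q_+,\R^3)$ with compact support in
$Q_+\cup I$ which satisfy the linearized constraints. For conformal $f$ these
read
\begin{equation}\label{linearized}
\langle\phi,e_3\rangle=0\quad\mbox{and}\quad\langle\phi_y,\nu\rangle=0
\quad\mbox{on }I.
\end{equation}
Our proof applies to both readings.

The argument in \cite{KL19} has three parts. The reflected map is shown to be a
weak Willmore immersion. The two notions of criticality are linked by the
implicit function theorem and a biharmonic extension operator. Smoothness is
then quoted from Rivi\`ere \cite{Riv08}, and this is where the analytic
difficulty lies. Rivi\`ere's theorem rests on Wente type estimates in Lorentz
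spaces and a decay iteration, see also \cite{BR11}. The recent account by Lan,
Martino and Rivi\`ere \cite{LMR}, which dispenses with conformal coordinates,
invokes a theorem of Bourgain and Brezis.

We retain from \cite{KL19} the idea of reflecting and testing with symmetric
fields. The second part disappears, because for such fields the straight line
$f+t\phi$ already lies in $\M$ (Section \ref{plane}). The third part is replaced
by a direct proof (Section \ref{interior}). We construct a quaternion valued
function $q$ which solves a linear equation and satisfies $|Dq|\geq e^u|H|$.
The operator in this equation can be inverted by the same Neumann series on
$L^p$ and on $W^{1,p}$, and so $H\in L^p_\loc$ for all $p<\infty$ in a single
step. No Wente estimate, Lorentz or Hardy space, moving frame or Morrey decay
is needed. This argument is confined to codimension one, and we do not derive
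an $\varepsilon$-regularity estimate. The theorem requires no more.

Several ingredients have a history. The divergence form of the Willmore
equation and its potentials are due to Rivi\`ere \cite{Riv08}. Up to
normalization, the real and imaginary parts of $q$ are his $S$ and $\vec R$.
For smooth surfaces $q$ is essentially the one-step B\"acklund transform of
Burstall, Ferus, Leschke, Pedit and Pinkall \cite{BFLPP}. Ogilvie and Schmidt
\cite{OS} treat first order systems like \eqref{firstorder} below, using Wente's
inequality, in their work on constrained Willmore minimizers. Estimating a
Jacobian in divergence form below the exponent two is an idea used by Chang,
Wang and Yang \cite{CWY}, and inverting an operator on two spaces at once is
familiar from the Beltrami equation. Our contribution is the short route
through these ideas.

Besides basic facts on Sobolev functions and the Poincar\'e lemma for
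distributions, we use two classical results on the Laplacian, see \cite{Ste}
and \cite{GT}. Let $\Gamma(z)=\frac1{2\pi}\log|z|$ be its fundamental solution.
\begin{itemize}
\item[(A)] If $1<s<2$ and $\frac1p=\frac1s-\frac12$, then
$\|D\Gamma*w\|_{L^p(\R^2)}\leq C(s)\|w\|_{L^s(\R^2)}$. This is the
Hardy--Littlewood--Sobolev inequality.
\item[(B)] If a distribution $v$ has $\Delta v\in W^{m,p}_\loc$, for an integer
$m\geq-1$ and $1<p<\infty$, then $v\in W^{m+2,p}_\loc$. In particular harmonic
distributions are smooth.
\end{itemize}

\section{Reflection at a plane}\label{plane}

Values on $I$ are understood as traces. The trace of a function in
$W^{1,2}(Q_+)$ is its limit along almost every vertical segment. Hence the
pointwise relations between $f_x$, $f_y$ and $\nu$ remain valid almost
everywhere on $I$. For $v\in W^{2,2}(Q_+)$, the trace of $v_x$ is the derivative
of the trace of $v$, by density of smooth functions. We write
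$\phi^*(x,y)=R\phi(x,-y)$.

\begin{lemma}\label{extension}
Let $f\in\M$ be conformal. Then
\begin{equation}\label{traces}
Rf=f,\qquad Rf_x=f_x,\qquad Rf_y=-f_y\qquad\mbox{on }I,
\end{equation}
and the extension by $f^*$ on $Q_-$ belongs to $W^{2,2}_{\rm conf}(Q,\R^3)$.
\end{lemma}

\noindent{\em Proof.} The first equation is a constraint, and the second is its
derivative along $I$. Thus $f_x$ and $\nu$ are both horizontal on $I$. By
conformality $f_y=\nu\times f_x$, so $f_y$ is vertical, which is the third
equation. Now \eqref{traces} says that $(f,Df)$ and $(f^*,Df^*)$ have the same
trace on $I$. Integration by parts on $Q_\pm$ shows that the extension is in
$W^{2,2}(Q,\R^3)$. Its metric is even in $y$, so it is a Lipschitz conformal
immersion. \kasten

\begin{lemma}\label{lines}
Let $f\in\M$ be conformal, and let $\phi\in C^\infty_c(Q,\R^3)$ satisfy
$\phi^*=\phi$. Then \eqref{linearized} holds, and $f+t\phi|_{Q_+}\in\M$ for
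small $|t|$.
\end{lemma}

\noindent{\em Proof.} On $I$ we have $R\phi=\phi$ and $R\phi_y=-\phi_y$, that is,
$\phi$ is horizontal and $\phi_y$ is vertical. This gives \eqref{linearized}.
For small $|t|$ the map $f+t\phi$ is in $W^{2,2}_{\rm imm}(Q_+,\R^3)$, and it
sends $I$ into the plane. By \eqref{traces} its tangent vector $f_y+t\phi_y$ is
vertical and nonzero on $I$, so its normal is horizontal there. \kasten

The integrand $H^2\sqrt{\det g}$ is a quadratic form in $D^2f$, with
coefficients that are smooth in $Df$ on the matrices of rank two. For
$f\in W^{2,2}_{\rm imm}(U,\R^3)$ and $\phi\in C^\infty_c(\R^2,\R^3)$ we may
therefore compute
\[
D\W(f,U)\phi=\frac{d}{dt}\W(f+t\phi,U)\big|_{t=0}
\]
under the integral sign, and the result is linear in $\phi$. By Lemma
\ref{lines}, the next statement contains the theorem of the introduction in
either reading.

\begin{theorem}\label{thmplane}
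Let $f\in\M$ be conformal, and assume $D\W(f,Q_+)\phi=0$ for all
$\phi\in C^\infty_c(Q,\R^3)$ with $\phi^*=\phi$. Then the extension of $f$ by
$f^*$ is a smooth Willmore immersion of $Q$.
\end{theorem}

\noindent{\em Proof.} Let $\phi\in C^\infty_c(Q,\R^3)$ be arbitrary. The energy
is invariant under reflections of the domain and the target, and the extension
satisfies $f^*=f$. Hence $\W(f+t\phi,Q_-)=\W(f+t\phi^*,Q_+)$, and so
\[
D\W(f,Q)\phi=D\W(f,Q_+)(\phi+\phi^*)=0.
\]
The claim follows from Lemma \ref{extension} and Proposition \ref{regularity}
below. \kasten

\section{Interior regularity}\label{interior}

In this section $f\in W^{2,2}_{\rm conf}(Q,\R^3)$ is any map with
\begin{equation}\label{critical}
D\W(f,Q)\phi=0\quad\mbox{for all }\phi\in C^\infty_c(Q,\R^3).
\end{equation}
We put $\vec H=H\nu$, and sum over repeated indices $i,j\in\{1,2\}$.
Differentiating the conformality relations shows that $\Delta f$ is orthogonal
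to $f_x$ and $f_y$. Differentiating $|\nu|^2=1$ and
$\langle\nu,\partial_jf\rangle=0$ gives the Weingarten equation. Thus, almost
everywhere,
\begin{equation}\label{structure}
\Delta f=e^{2u}\vec H,\qquad\partial_i\nu=-e^{-2u}h_{ij}\,\partial_jf.
\end{equation}

\begin{lemma}\label{euler}
In the sense of distributions on $Q$,
\begin{equation}\label{weak}
\Delta\vec H=\partial_iF_i,\quad\mbox{where }
F_i=2H\,\partial_i\nu+\tfrac12H^2\,\partial_if\in L^1(Q,\R^3).
\end{equation}
\end{lemma}

\noindent{\em Proof.} Let a dot denote the derivative along $f+t\phi$ at $t=0$.
We have
\[
\dot g^{ij}=-e^{-4u}\big(\langle\partial_if,\partial_j\phi\rangle
+\langle\partial_jf,\partial_i\phi\rangle\big),\qquad
(d\mu_g)\dot{}=\langle\partial_if,\partial_i\phi\rangle\,dxdy.
\]
Since $\dot\nu$ is tangential and $\Delta f$ is normal, \eqref{structure} gives
\[
\dot H=g^{ij}\dot h_{ij}+\dot g^{ij}h_{ij}
=e^{-2u}\big(\langle\nu,\Delta\phi\rangle
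+2\langle\partial_i\nu,\partial_i\phi\rangle\big).
\]
Therefore
$2D\W(f,Q)\phi=\int_Q\big(\langle\vec H,\Delta\phi\rangle
+\langle F_i,\partial_i\phi\rangle\big)\,dxdy$. \kasten

We now regard $\R^3$ as the imaginary part of the quaternions $\Hq$, so that
$ab=a\times b-\langle a,b\rangle$ for $a,b\in\R^3$. Conformality takes the form
\begin{equation}\label{quaternion}
\nu f_x=-f_x\nu=f_y,\qquad\nu f_y=-f_y\nu=-f_x,\qquad f_x^2=f_y^2=-e^{2u}.
\end{equation}
By \eqref{structure} we have $\nu\Delta f=-e^{2u}H$. Moreover
$\partial_i(\nu\,\partial_if)=f_{yx}-f_{xy}=0$, and hence
$\partial_i\nu\,\partial_if=e^{2u}H$. This yields the identity on which the
proof depends:
\begin{equation}\label{cancel}
\vec H\,\Delta f+F_i\,\partial_if=(-1+2-1)\,e^{2u}H^2=0.
\end{equation}

\begin{lemma}\label{potential}
There is a function $q:Q\to\Hq$, of class $W^{1,s}_\loc$ for all $1<s<2$, such
that $|q_x|\geq e^u|H|$ and
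\begin{equation}\label{linear}
\Delta q=\partial_y(q\nu_x)-\partial_x(q\nu_y).
\end{equation}
\end{lemma}

\noindent{\em Proof.} By \eqref{weak} and the Poincar\'e lemma there is an
$\R^3$-valued distribution $L$ on $Q$ with
\[
L_y=\vec H_x-F_1,\qquad-L_x=\vec H_y-F_2.
\]
Then $\Delta L=\partial_xF_2-\partial_yF_1$. Extending $F_i$ by zero, we see that
$L$ differs from $\Gamma_x*F_2-\Gamma_y*F_1$ by a harmonic function. As
$F_i\in L^1$ and $D\Gamma\in L^s_\loc$, Young's inequality gives
$L\in L^s_\loc(Q)$ for all $1<s<2$.

For a smooth $\Hq$-valued function $w$ we have
\begin{align*}
\partial_y(Lw_x)-\partial_x(Lw_y)&=L_yw_x-L_xw_y
=(\partial_i\vec H-F_i)\,\partial_iw\\
&=\partial_i(\vec H\,\partial_iw)-(\vec H\,\Delta w+F_i\,\partial_iw).
\end{align*}
Take for $w$ the mollifications of $f$. These converge to $f$ in
$W^{2,2}_\loc$, and their gradients converge boundedly almost everywhere. So the
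first and last expressions converge as distributions to the same expressions
with $w=f$. The last bracket then vanishes by \eqref{cancel}, while
$\vec Hf_x=Hf_y$ and $\vec Hf_y=-Hf_x$. We obtain
\[
\partial_y\big((H+L)f_x\big)=\partial_x\big((H+L)f_y\big).
\]
Using the Poincar\'e lemma again, we find $q$, of class $W^{1,s}_\loc$ for all
$1<s<2$, with
\[
q_x=(H+L)f_x,\qquad q_y=(H+L)f_y.
\]
Since $H$ is real and $L$ is imaginary, $|q_x|^2=e^{2u}(H^2+|L|^2)$. By
\eqref{quaternion},
\begin{equation}\label{firstorder}
q_x=q_y\nu,\qquad q_y=-q_x\nu.
\end{equation}
As $q\in L^2_\loc$ and $\nu\in W^{1,2}\cap L^\infty$, the product rule turns this
into $q_x=(q\nu)_y-q\nu_y$ and $q_y=-(q\nu)_x+q\nu_x$. Taking the divergence
proves \eqref{linear}. \kasten

We can now prove the case of Rivi\`ere's theorem \cite{Riv08} that we need.

\begin{proposition}\label{regularity}
Every $f\in W^{2,2}_{\rm conf}(Q,\R^3)$ satisfying \eqref{critical} is a smooth
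Willmore immersion.
\end{proposition}

\noindent{\em Proof.} Let $X^k$ be the algebra of functions which are in
$W^{k,p}_\loc(Q)$ for all $p<\infty$. Lemma \ref{integrability} of the appendix,
applied to \eqref{linear} for every $s\in(1,2)$, gives $q\in X^1$. Therefore
$H\in X^0$, and $f\in X^2$ by \eqref{structure} and (B).

Suppose that $f\in X^k$ for some $k\geq2$. Then $\nu$ and $e^{\pm2u}$, being
smooth functions of $Df$, lie in $X^{k-1}$. Hence $H$ and $F_i$ lie in
$X^{k-2}$. By (B), equation \eqref{weak} gives $\vec H\in X^{k-1}$, and then
\eqref{structure} gives $f\in X^{k+1}$. Thus $f$ is smooth. By continuity the
lower bound for $\det g$ holds everywhere, and the normal component of
\eqref{weak} is $\Delta_gH+|h^\circ|^2H=0$. \kasten

This completes the proof of Theorem \ref{thmplane}, up to the linear lemma in
the appendix.

\section{Reflection in a line}

The second reflection principle of \cite{KL19} is obtained by changing the
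matrix $R$.

\begin{theorem}\label{thmline}
Let $f\in W^{2,2}_{\rm conf}(Q_+,\R^3)$ map $I$ into the axis $\R e_3$. Assume
$D\W(f,Q_+)\phi=0$ for all $\phi\in C^\infty_c(Q,\R^3)$ with
$\phi(I)\subset\R e_3$. Define $f(x,y)=Rf(x,-y)$ on $Q_-$, where now
$R={\rm diag}(-1,-1,1)$. Then $f:Q\to\R^3$ is a smooth Willmore immersion.
\end{theorem}

\noindent{\em Proof.} On $I$ the vector $f_x$ is a nonzero multiple of $e_3$, and
$f_y$ is orthogonal to it. So \eqref{traces} holds with the new $R$, and the
extension is in $W^{2,2}_{\rm conf}(Q,\R^3)$ as in Lemma \ref{extension}. Every
field with $\phi^*=\phi$ maps $I$ into $\R e_3$. The proof of Theorem
\ref{thmplane} now applies unchanged. \kasten

\section{Appendix: Integrability lemma}

For $\Hq$-valued functions $a\in L^2_\loc$ and $n\in W^{1,2}_\loc$ we define the
distribution
\[
J(a,n)=\partial_y(an_x)-\partial_x(an_y).
\]
If $n$ is smooth and $a\in W^{1,1}_\loc$, then $J(a,n)=a_yn_x-a_xn_y$. By
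approximation of $n$, the same formula holds for $a,n\in W^{1,2}_\loc$. The proof
below uses one form of $J$ on $L^p$ and the other on $W^{1,p}$.

\begin{lemma}\label{integrability}
Let $1<s<2$ and $\frac1p=\frac1s-\frac12$. If $\nu\in W^{1,2}(Q,\Hq)$ and
$q\in W^{1,s}_\loc(Q,\Hq)$ satisfy $\Delta q=J(q,\nu)$, then
$q\in W^{1,p}_\loc(Q,\Hq)$.
\end{lemma}

\noindent{\em Proof.} By the Sobolev embedding $q\in L^p_\loc$. Fix a real
function $\zeta\in C^\infty_c(Q)$ and put $v=\zeta q\in L^p(\R^2)$. We show that
$v\in W^{1,p}(\R^2)$. Let $\varepsilon>0$. Cutting off $\nu$ and subtracting a
smooth approximation, we find $n\in W^{1,2}(\R^2,\Hq)$ with compact support such
that $\|Dn\|_{L^2}\leq\varepsilon$ and $\nu-n$ is smooth near the support of
$\zeta$. Then $\Delta v-J(v,n)=w$, where
\[
w=\zeta J(q,\nu-n)-q(\zeta_yn_x-\zeta_xn_y)
+2\,\partial_i\zeta\,\partial_iq+q\,\Delta\zeta.
\]
Each term has compact support and lies in $L^s$. For the first this holds
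because $\nu-n$ is smooth, and for the second by H\"older's inequality.

Consider the linear operator
\[
Ta=\Gamma*J(a,n)=\Gamma_y*(an_x)-\Gamma_x*(an_y).
\]
For $a\in W^{1,p}(\R^2)$ we also have $D(Ta)=D\Gamma*(a_yn_x-a_xn_y)$. Thus (A)
and H\"older's inequality give
\begin{align*}
\|Ta\|_{L^p}&\leq C\varepsilon\,\|a\|_{L^p}&&\mbox{for }a\in L^p(\R^2),\\
\|D(Ta)\|_{L^p}&\leq C\varepsilon\,\|Da\|_{L^p}&&\mbox{for }a\in W^{1,p}(\R^2),
\end{align*}
where $C$ depends only on $s$. Fix $\varepsilon$ so that $T$ has norm at most
$\frac12$ on both spaces.

Since $v$ has compact support, $v=\Gamma*\Delta v$, and so
\[
b:=v-Tv=\Gamma*w.
\]
The first expression shows $b\in L^p$, and the second shows $Db\in L^p$ by (A).
Now
\[
v=\sum_{k=0}^{N-1}T^kb+T^Nv.
\]
As $N\to\infty$, the sum converges in $W^{1,p}$ and the remainder tends to zero
in $L^p$. Hence $v\in W^{1,p}(\R^2)$. \kasten

\end{document}
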